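# Zintl anions and tin networks with identical structure factors: exact results for NaSn alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of liquid NaSn have reproduced the measured prepeak with tin networks in place of isolated Sn₄ tetrahedra (Zintl anions). We strengthen this observation to an exact statement about the whole diffraction pattern. At the density of NaSn we give two structures whose three partial structure factors coincide at every wave vector. In one, all tin atoms form isolated regular tetrahedra. In the other, they form a single three-connected network without any triangle. Both have bond length 2.96 Å and a prepeak at 1.1–1.2 Å⁻¹. The identity extends to isotropic ensembles without long-range order, in which the fraction of tin in isolated tetrahedra can be anything from 0 to 1−ε. Triplet correlations, in contrast, bound this fraction by sharp inequalities. No finite order of correlation functions determines in general whether a tin network is infinite.

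PACS numbers: 61.20.Gy, 61.25.Mv

## 1 Introduction

Solid NaSn contains Sn₄⁴⁻ tetrahedra in which each tin atom has three bonds. A three-connected network obeys the same valence rule, and the two arrangements compete in the alkali–group IV compounds [1].

The experimental evidence on the melts comes largely from diffraction. Alblas et al. [2] attributed the prepeak of liquid NaSn to ordered tin clusters. Reijers et al. [3] fitted related melts with packings of such units. Stolz et al. [4] took the persistence of the prepeak near 1 Å⁻¹, together with the first peak of the radial distribution function, as evidence that the polyanions survive at high temperature.

Car–Parrinello simulations led to a different picture. Seifert, Pastore and Car [5] found tin networks in equiatomic NaSn. Schöne, Kaschner and Seifert [6] followed five compositions, with 64 atoms for about 2 ps each. They obtained good agreement with the measured structure factors, found networks at up to 57 % sodium, and concluded that a prepeak does not require surviving tetrahedra. Later first-principles studies include [7, 8]. This work leaves open whether better data, such as all partial structure factors measured without error, would separate the two pictures.

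It is well known that diffraction can be ambiguous; see [9] for a recent review. Exactly degenerate ("homometric") examples are known for crystals [10], finite point sets [11] and disordered systems [12, 13]. We know of none that matches a substance of isolated molecules with a connected three-dimensional covalent network. Here we construct such a pair for Sn₄, at the density and bond length of NaSn, and determine which further information removes the ambiguity. All results are analytic and hold for infinite systems.

Section 2 describes the construction. Section 3 treats structure factors, short-range order and infinite networks. Section 4 gives a summary and the limitations.

## 2 Method and Construction details

### 2.1 Method

An *ensemble* is a translation-invariant probability distribution of Na and Sn positions in space. Its one- and two-point correlation functions determine the partial functions $g_{\alpha\beta}$ and $S_{\alpha\beta}$, and hence the diffraction pattern for any choice of scattering lengths.

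Two tin atoms are *bonded* if their distance is at most $r_c$. The value used in [6] is 6 a.u. A *cluster* is a connected component of the bond graph, and an *isolated tetrahedron* is a cluster of four mutually bonded atoms. We write $f$ for the fraction of tin atoms in isolated tetrahedra.

We use two sets of residues modulo 13:

$$D=\{0,1,3,9\},\qquad 2D=\{0,2,5,6\}.$$

The differences $1-0,\ 3-1,\ 3-0,\ 0-9,\ 1-9,\ 9-3$ equal $1,\dots,6$. Thus every nonzero residue occurs exactly once as a difference in $D$. The same holds for $2D$, because doubling permutes the nonzero residues. These are Singer difference sets [14], and their homometry on a ring is classical [10]. The new ingredient is an embedding in space that gives them opposite bond topologies.

A *frame* is a random, locally finite set of sites. Each site belongs to a *grain* and carries a label in $\mathbb Z_{13}$. The frame may also contain fixed atoms. Given the frame and a pattern $E\in\{D,2D\}$ for each grain, we fill the sites as follows.

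1. For each grain, draw an independent uniform shift $s\in\mathbb Z_{13}$.
2. Put Sn on the sites of that grain whose labels lie in $E+s$.
3. Put Na on each remaining site independently with probability $p$.

**Lemma 1.** *The one- and two-point correlation functions of all species do not depend on the choice of patterns.*

*Proof.* Condition on the frame. A site carries Sn with probability $4/13$. Two sites of one grain with equal labels both carry Sn with probability $4/13$. For different labels $a,b$ this probability is $1/13$, since exactly one shift puts both $a$ and $b$ in $E+s$. Sites in different grains are independent.

These numbers fix the joint law of the two tin occupations, and step 3 then fixes the law of the Na occupations. Neither depends on the patterns. Summing over sites and pairs of sites, including the fixed atoms, and averaging over the frame gives the claim. ∎

### 2.2 Construction Procedure

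Let $\Lambda$ be the fcc lattice with nearest-neighbour distance $d$. In units of $d/\sqrt2$, its sites are the integer vectors $(n_1,n_2,n_3)$ with even sum. We label them by

$$\varphi(n)=n_1+3n_2+9n_3 \pmod{13}. \tag{1}$$

Table 1 shows that the twelve nearest-neighbour vectors carry the twelve nonzero labels. Hence **every site has exactly one neighbour of each label other than its own.**

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $e_j$ | (0,−1,−1) | (−1,1,0) | (−1,0,−1) | (1,1,0) | (1,0,−1) | (0,−1,1) |

*Table 1: The nearest-neighbour vector $e_j$ with label $j$. The other six are $e_{-j}=-e_j$.*

The sites of label 0 form a sublattice $L$ of index 13, with cell volume $\Omega=13d^3/\sqrt2$. A cell holds 4 Sn atoms and, on average, $9p$ Na atoms. Given densities $\rho_{\rm Sn}$ and $\rho_{\rm Na}$ are therefore obtained with

$$d=d_0:=\left(\frac{4\sqrt2}{13\rho_{\rm Sn}}\right)^{1/3},\qquad p=\frac{4\rho_{\rm Na}}{9\rho_{\rm Sn}}. \tag{2}$$

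We assume throughout that

$$0<\rho_{\rm Na}<\tfrac94\rho_{\rm Sn},\qquad 1.02\,d_0<r_c<\sqrt2\,d_0 . \tag{3}$$

The bonds on $\Lambda$ are then exactly the nearest-neighbour Sn pairs. Table 2 shows that (3) holds with $r_c=6$ a.u. for the three central compositions of [6].

| System | $d_0$ [a.u.] | $\sqrt2\,d_0$ [a.u.] | $p$ |
|---|---|---|---|
| Na₂₆Sn₃₈ | 5.27 | 7.46 | 52/171 |
| Na₃₂Sn₃₂ | 5.59 | 7.90 | 4/9 |
| Na₃₆Sn₂₈ | 5.84 | 8.26 | 4/7 |

*Table 2: Parameters for systems listed in Table 2 of [6], with cell volume $(23.4\ \text{a.u.})^3$.*

For NaSn the density alone gives $d_0=2.96$ Å, which is a realistic Sn–Sn bond length. For comparison, the tin dimers in [6] have a mean length of about 5.5 a.u., or 2.9 Å.

## 3 Results and Discussion

### 3.1 Structure Factors

Take as frame the whole lattice $\Lambda$, as a single grain, translated uniformly over a primitive cell. Let T be the ensemble with pattern $D$ and N the ensemble with pattern $2D$.

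**Theorem 1.** *T and N have identical partial structure factors $S_{\rm SnSn}$, $S_{\rm NaSn}$ and $S_{\rm NaNa}$ at every wave vector. In both, every tin atom has exactly three bonds of length $d$. In T all tin atoms lie in isolated regular tetrahedra. In N they form one connected three-dimensional network that contains no triangle.*

*Proof.* The first statement is Lemma 1. A shift $s$ amounts to a lattice translation, so we may take $s=0$. Each tin atom has one neighbour of each of the three other occupied labels, and hence three bonds.

In T the tin sites are $x,\ x+e_1,\ x+e_3,\ x+e_9$ with $x\in L$. We have

$$e_1-e_3=(1,-1,0),\qquad e_1-e_9=(1,0,-1),\qquad e_3-e_9=(0,1,-1).$$

So these four sites form a regular tetrahedron, which uses all three bonds of each of its atoms.

In N, a bond from label $a$ to label $b$ is the vector $e_{b-a}$. Following the bonds around the four triples of occupied labels gives these displacements:

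$$
\begin{aligned}
0\to2\to5\to0:&\quad e_2+e_3-e_5=(-3,1,0)=:a_1,\\
0\to6\to2\to0:&\quad e_6-e_4-e_2=(0,-3,1)=:a_2,\\
0\to5\to6\to0:&\quad e_5+e_1-e_6=(1,0,-3)=:a_3,\\
2\to5\to6\to2:&\quad e_3+e_1-e_4=(-2,-2,-2).
\end{aligned}
$$

A triangle would have three different labels and zero displacement, so there is none.

The vectors $a_1,a_2,a_3$ lie in $L$, and $|\det(a_1,a_2,a_3)|=26$. The index of $L$ in $\mathbb Z^3$ is also $2\cdot13=26$, so they are a basis of $L$. All atoms of label 0 are therefore connected to one another. Every other tin atom is bonded to one of them. ∎

By Table 1, the bond angles in N are 90° and 120°. Since the three independent label cycles give independent translations, the net is the maximal abelian cover of the complete graph on four vertices. This is the Laves graph [15], known as the silicon net of the Zintl phase SrSi₂.

**The prepeak.** Let $b_{\rm Sn}$ and $b_{\rm Na}$ be the scattering lengths. Averaged over the Na occupations, a site has scattering length $p\,b_{\rm Na}$, with an additional $b_{\rm Sn}-p\,b_{\rm Na}$ if its label lies in $E$. For a nontrivial character $\chi$ of $\mathbb Z_{13}$,

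$$\Big|\sum_{a\in E}\chi(a)\Big|^2=4+\sum_{j\ne0}\chi(j)=3 .$$

The common intensity per cell is therefore

$$I(k)=9p(1-p)\,b_{\rm Na}^2+\frac{(2\pi)^3}{\Omega}\sum_{K\in L^*}|F_K|^2\,\delta(k-K). \tag{4}$$

Here $L^*$ is the reciprocal lattice of $L$. We have $|F_K|^2=(4b_{\rm Sn}+9p\,b_{\rm Na})^2$ at the fcc reflections, and $|F_K|^2=3(b_{\rm Sn}-p\,b_{\rm Na})^2$ at all others.

The Gram matrix of the $a_i$ is $13I-3J$, where $J$ is the matrix of ones. Its inverse is $(I+\tfrac34J)/13$. The reflection with indices $h_1,h_2,h_3$ thus satisfies

$$(Kd)^2=\frac{2\pi^2}{13}\Big[4\sum_i h_i^2+3\Big(\sum_i h_i\Big)^2\Big]. \tag{5}$$

The smallest nonzero values of the bracket are 7, 8 and 15. The first fcc reflection has the value 39. For NaSn the lowest reflections form a doublet at **1.10 and 1.18 Å⁻¹**, well below the first fcc reflection at 2.60 Å⁻¹. The doublet lies in the region of the measured prepeak [4], with no fitted parameter. Tetrahedra and network give it exactly the same position and weight.

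**Disorder.** Lemma 1 allows arbitrary frames, so the identity does not depend on the peaks being sharp.

**Corollary.** *Build a translation-invariant frame from pieces of $\Lambda$ of any sizes and orientations, one per grain, with any vacancies and random displacements. Suppose that two sites are within $r_c$ exactly when they are lattice neighbours in the same piece. Then the patterns $D$ and $2D$ give identical partial structure factors. Pattern $2D$ gives no triangle, while pattern $D$ gives $f\ge\bar z-2$, where $\bar z$ is the common mean Sn–Sn coordination number.*

*Proof.* The two bond graphs are subgraphs of those in Theorem 1. With pattern $D$, an atom outside an intact tetrahedron has at most two bonds. Hence $\bar z\le3f+2(1-f)$. ∎

The network in the Corollary stops at the grain boundaries. We now remove this restriction. Recall that an ensemble is *mixing* if events in widely separated regions become independent. Its pair correlations then decay, and it has no Bragg peaks.

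**Theorem 2.** *Assume (3) and let $0<\varepsilon<1$. There are two isotropic, mixing ensembles with densities exactly $\rho_{\rm Sn}$ and $\rho_{\rm Na}$, with no interatomic distance below $(1-\varepsilon)d_0$, and with identical $g_{\rm SnSn}$, $g_{\rm NaSn}$ and $g_{\rm NaNa}$, such that:*

*(a) in the first, $f\ge1-\varepsilon$ and the cluster sizes are bounded;*

*(b) in the second, $f=0$ and one infinite cluster contains at least a fraction $1-\varepsilon$ of the tin.*

*Every value $0\le f\le1-\varepsilon$ is attained by an isotropic, mixing ensemble with the same pair functions.*

*Proof.* We build a frame of large grains joined by thin tin chains. The grain size is $R$, and $R/d$ will be large.

*(i) Cells.* Let points arrive as a Poisson process in space and time. Accept a point unless an earlier accepted point lies within distance $R$. This rule is well defined. Indeed, starting from an arrival at time $t$, the expected number of chains of $j$ successively earlier arrivals with steps at most $R$ is $(\mathrm{const}\cdot t)^j/j!$, which tends to zero.

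Call the accepted points *nuclei*. They are at least $R$ apart, and almost surely every point of space lies within $R$ of one. The Voronoi cell of a nucleus is convex and contains the ball of radius $R/2$ about it.

The *depth* of a point is its distance from the boundary of its cell. The points of a cell with depth at least $\ell$ form a convex set. This set contains the cell shrunk about its nucleus by the factor $1-2\ell/R$. The layer of depth less than $\ell$ therefore has volume fraction at most $6\ell/R$.

*(ii) Links.* Link two nuclei $x,y$ unless another nucleus $z$ satisfies

$$|x-z|^2+|z-y|^2<|x-y|^2+R^2/2 .$$

If such a $z$ exists, both $|x-z|^2$ and $|z-y|^2$ are smaller than $|x-y|^2-R^2/2$. By induction on the squared distance, any two nuclei are joined by a path of links.

Let $m$ be the midpoint of a link, and put $h=|x-y|/2$. Every other nucleus has $|z-m|^2\ge h^2+R^2/4$. Thus $x$ and $y$ are the nuclei nearest to $m$, so $h\le R$, and

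$$|z-m|-h\ge(\sqrt5/2-1)R>R/10 .$$

Throughout the ball of radius $R/20$ about $m$, the two nearest nuclei are therefore $x$ and $y$. Balls belonging to different links are disjoint, and inside each the cell boundary is the plane bisecting the link. Since links have length at most $2R$, the number of links per nucleus is bounded by an absolute constant.

*(iii) Grains.* Centre a labelled copy of $\Lambda$ at each nucleus, with an independent uniform orientation. Keep its sites in that cell which have depth at least $w=40d$.

We need one property of the net N. There is a constant $c$, proportional to $d$, such that any two of its atoms are joined by a path of bonds within distance $c$ of the segment between them.

To see this, choose $\ell$ so that every point of space is within $\ell$ of an atom. Mark points along the segment at spacings of at most $\ell$, and pick an atom within $\ell$ of each. Consecutive atoms are at most $3\ell$ apart. Up to translations in $L$ there are only finitely many such pairs, and each is connected by Theorem 1. Fixing one path for each pair gives $c$.

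By convexity, all net atoms of depth at least $w+c$ in a grain with pattern $2D$ then belong to one cluster. We call them the *core* of the grain.

*(iv) Chains.* For each link, let $\nu$ be the unit vector from $m$ towards $x$. Let $P$ be the site of the full lattice of $x$ nearest to $m+30d\nu$. Let $Q$ be the site of the full lattice of $y$ nearest to $m-30d\nu$. The covering radius of $\Lambda$ is $d/\sqrt2$, so $|P-Q|>58d$, and $P-Q$ is within 2° of $\nu$.

Place fixed tin atoms on the segment $PQ$, including its ends, at equal spacing between $d$ and $1.02d$. Continue from $P$ along the sites $P+e,\ P+2e,\dots$, where $e$ is the nearest-neighbour vector of that lattice closest in direction to $\nu$. This vector is within 45° of $\nu$. Stop once 13 consecutive sites are at least $w+c$ from the bisecting plane. Do the same from $Q$ with $-\nu$. All these sites carry fixed tin atoms and are excluded from the random filling.

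The length of the chain is bounded independently of $R$. For large $R/d$ it therefore lies within $R/40$ of $m$, and the last 13 sites at each end have depth at least $w+c$.

No two atoms are closer than $d$. The segment is at least $9d$ from all kept grain sites. Each continuation lies on the lattice of its own grain and points away from the segment. Different grains are at least $80d$ apart.

*(v) The two ensembles.* Fill all grains with pattern $D$, or all with pattern $2D$. By Lemma 1 the pair functions agree.

The construction is invariant in law under rotations. It is also a translation-covariant function of an independently marked Poisson process, so both ensembles are mixing. By (i) and (ii), the chains together with the layers of depth less than any fixed multiple of $d$ contain a fraction $O(d/R)$ of the tin.

With pattern $D$, the tin outside the chains consists of tetrahedra and their fragments. No tetrahedron touches two chains, so cluster sizes are bounded. Every tetrahedron away from the chains and the boundary layers is isolated. Hence $f=1-O(d/R)$.

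With pattern $2D$, there is no triangle among the atoms outside the chains. A cluster that meets a chain has more than four atoms. Hence $f=0$.

Moreover, $\varphi(e)\neq0$ and 13 is prime, so the last 13 sites at each end of a chain carry all 13 labels. Whatever the shift, four of them belong to the core. Each chain thus joins two cores. By (ii), all cores lie in one infinite cluster, which contains a fraction $1-O(d/R)$ of the tin.

*(vi) Densities.* The tin density is $(1+O(d/R))\,4\sqrt2/(13d^3)$. Fix $R/d$ large and rescale all lengths so that this density equals $\rho_{\rm Sn}$. Then $d/d_0=1+O(d/R)$, so $1.02d<r_c<\sqrt2d$ still holds. The Na density is $p\,(9/4+O(d/R))\rho_{\rm Sn}$. By (3), a suitable $p\in(0,1)$ makes it equal to $\rho_{\rm Na}$.

Finally, let each grain independently use $D$ with probability $\lambda$ and $2D$ otherwise. The pair functions are unchanged, and $f$ is $\lambda$ times its value in (a). ∎

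These ensembles also have the same mean energy for every summable pair potential. Isotopic substitution cannot separate them, since it only changes the weights of the partial structure factors.

### 3.2 Short-Range Order

The ambiguity about tetrahedra is removed at the next order. For a tin atom $i$, let $z_i$ be its number of bonds, and let $t_i$ be the number of bonded pairs among its neighbours. Averaging over tin atoms, put

$$\bar z=\langle z_i\rangle,\qquad M=\Big\langle \binom{z_i}{2}\Big\rangle,\qquad t=\langle t_i\rangle .$$

Thus $M$ is the number of bond angles per atom, and $t$ counts those that close into a triangle. The pair function determines $\bar z$, and the triplet function determines $M$ and $t$.

**Theorem 3.** *In every ensemble with a positive minimum interatomic distance, and in every periodic supercell,*

$$t+5\bar z-3M-8\;\le\; f\;\le\; t/3 . \tag{6}$$

*Each bound is attained for every $f\in[0,1]$. Moreover, $f=1$ if and only if $\bar z=M=t=3$.*

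*Proof.* An atom of an isolated tetrahedron has $t_i=3$, which gives the upper bound.

For the lower bound, let $u_i=\binom{z_i}{2}-t_i$ be the number of unbonded pairs among the neighbours of $i$. Give atom $i$ the nonnegative integer weight

$$w_i=u_i+(z_i-3)^2 .$$

Then $\langle w_i\rangle=3M-t-5\bar z+9$, so we must show that $\langle w_i\rangle\ge1-f$. We move weight along bonds, which preserves the average by translation invariance. The aim is that every atom outside the isolated tetrahedra ends with weight at least 1.

Call $i$ *perfect* if $w_i=0$, that is, if it has exactly three neighbours and they are mutually bonded. A perfect atom outside the isolated tetrahedra has at least one neighbour with four or more bonds. Let it take a total weight of 1, in equal shares, from all such neighbours.

Consider an atom $j$ with $z_j\ge4$ and with $q$ perfect neighbours. Since $(z_j-3)^2\ge1$, it suffices to show that $j$ gives away at most $u_j$. Each perfect neighbour is bonded to exactly two of the other neighbours of $j$. It therefore lies in $z_j-3$ of the pairs counted by $u_j$. There are three cases.

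- If $z_j\ge5$, then $u_j\ge q(z_j-3)/2\ge q$.
- If $z_j=4$ and the perfect neighbours are mutually bonded, their $q$ unbonded pairs are distinct. Again $u_j\ge q$.
- Otherwise $z_j=4$, and two perfect neighbours are not bonded to each other. Both are then bonded to the remaining neighbours $a,b$ of $j$, and $a$ is bonded to $b$. Hence $z_a,z_b\ge4$ and $q=2$. The atom $j$ gives away $2/3$, while $u_j\ge1$.

Non-perfect atoms with $z_i\le3$ keep their weight, which is at least 1. This proves (6).

The upper bound is attained by any mixture of isolated tetrahedra and triangle-free clusters. The lower bound is attained by any mixture of isolated tetrahedra and isolated triangles, for which $w_i=0$ and $w_i=1$ respectively. The last statement follows directly from (6) and the definitions. ∎

Three is therefore the lowest order of correlation functions that always decides whether all tin is in isolated tetrahedra. For the ensembles T and N we have $\bar z=M=3$ in both cases, while $t=3$ and $t=0$ respectively. Equation (6) then gives $f=1$ and $f=0$ exactly.

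The three numbers in (6) can be read from any simulated trajectory. The inequality also gives a quantitative basis for the use of bond-angle distributions in [5, 6] as evidence against tetrahedra.

### 3.3 Network Formation

The existence of an infinite network is harder to establish than the absence of tetrahedra.

**Theorem 4.** *Assume (3). For every $n\ge1$ and $0<\varepsilon<1$ there are two isotropic, mixing ensembles, with the densities and minimum distance of Theorem 2, whose correlation functions agree through order $n$. In one, an infinite cluster contains at least a fraction $1-\varepsilon$ of the tin. In the other, the cluster sizes are bounded.*

*Proof.* We use the parity construction of limited independence, which has been applied to lattice percolation in [16]. Start from the ensemble with pattern $2D$ in Theorem 2. Replace the lengths $30d$ and $40d$ by $(30+4n)d$ and $(40+4n)d$. In the middle of each segment $PQ$, replace $4(n+1)$ bonds by $n+1$ consecutive switches.

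To define a switch, use a simple cubic grid whose spacing is that of the chain, with its first axis along $PQ$. The sense of this axis and the rotation about it are chosen at random. Only nearest grid neighbours are bonded. A switch has two states:

- *Straight:* tin occupies the two lines from $(0,0,0)$ to $(4,0,0)$ and from $(0,2,0)$ to $(4,2,0)$.
- *Crossed:* tin occupies the grid path with successive corners $(0,0,0)$, $(1,0,0)$, $(1,0,2)$, $(1,2,2)$, $(3,2,2)$, $(3,2,0)$, $(4,2,0)$, and its image under $(X,Y,Z)\mapsto(X,2-Y,-Z)$.

In both states the two paths are not bonded to each other. They stay within $3d$ of the segment, so the minimum distance is preserved. The chain enters and leaves on the track $Y=0$, while the track $Y=2$ has free ends. The chain therefore joins its two grains exactly when the number of crossed switches is even.

Independently for each chain, choose the $n+1$ states uniformly among the even sequences in the first ensemble. In the second, choose them uniformly among the odd sequences. In both cases any $n$ of the states are independent fair bits.

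Each grid site depends on at most one switch. Given everything except the switch states, any $n$ sites thus have the same joint occupation law in the two ensembles. So the correlation functions agree through order $n$.

In the first ensemble all cores are connected. In the second, no two grains are connected, and the cluster sizes are bounded. The remaining properties follow as in steps (v) and (vi), with constants depending on $n$. ∎

## 4 Summary, Outlook

The simulations of [5, 6] indicated that the prepeak of NaSn can occur without isolated tetrahedra. We have proved that all partial structure factors can remain exactly unchanged when every tetrahedron is replaced by one connected network. This happens at the density and bond length of NaSn, and also at the 40 and 57 % sodium compositions of [6]. Up to an arbitrarily small fraction of the atoms, it persists in isotropic ensembles without long-range order.

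Consequently, no general rule can infer either Zintl anions or networks from diffraction alone. Triplet correlations bound the tetrahedron fraction through (6). No finite order decides in general whether a network is infinite.

These results have three limitations.

1. They do not determine the structure of the real melt, and we have made no simulation. Our ensembles are built from crystalline grains, which become large as $\varepsilon\to0$. Their common structure factor has not been fitted to the measured curve, and we do not claim that this particular curve admits the full range of $f$.
2. The ensembles are not claimed to be in thermal equilibrium. Knowledge of the interactions can restore uniqueness, as in Henderson's theorem for pair potentials [17]. A first-principles calculation supplies information of this kind.
3. The construction does not cover the alloy with 80 % sodium.

A natural next step is to evaluate (6) along long first-principles trajectories as a function of composition and temperature. The structures T and N also provide an exact test for methods that reconstruct atomic models from diffraction data, since any preference between them must come from the method's own assumptions.
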